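\documentclass{amsart}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\Pro}{\mathbb P}
\newcommand{\rate}{\mathbb I}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dint}{\textup{d}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\todistr}{\overset{d}{\longrightarrow}}

\newtheorem{lemma}{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title[Short proofs of limit theorems in $\ell_p^n$-balls]{Short proofs of the high-dimensional limit theorems\\ for random vectors in $\ell_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

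\begin{abstract}
Kabluchko, Prochno, and Th\"ale established two central limit theorems, a moderate deviations principle, and a large deviations principle for the $q$-norm of a random vector in an $\ell_p^n$-ball, for the distributions of Barthe, Gu\'edon, Mendelson, and Naor. We give short proofs of all four theorems under their original hypotheses. The first three follow from one linearization lemma, which requires no remainder estimate and reduces them to one-dimensional sums. The two regimes of the fourth follow from one and the same contraction. Only textbook results are used without proof.
\end{abstract}

\maketitle

\section{Introduction and main results}

A random point in a high-dimensional convex body often behaves as if its coordinates were independent, and limit theorems make this precise. The classical example is the Gaussian behavior of the coordinates of a point on a Euclidean sphere (see \cite{DF}), which Klartag \cite{Klartag} extended to most marginals of any isotropic convex body. For $\ell_p^n$-balls much finer results are available, because Schechtman and Zinn \cite{SZ} and Rachev and R\"uschendorf \cite{RR} represented their random points through independent random variables. Schmuckenschl\"ager \cite{Schmu} proved a central limit theorem for the $q$-norm of such a point, and Kabluchko, Prochno, and Th\"ale \cite{KPT1} found a multivariate version.

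Large deviations entered the subject with the work of Gantert, Kim, and Ramanan \cite{GKR} on one-dimensional projections. High-dimensional projections were treated in \cite{APT} and $q$-norms in \cite{KPT1}; see \cite{Prochno} for a survey. In \cite{KPT2}, Kabluchko, Prochno, and Th\"ale extended the results on $q$-norms to a large class of distributions and added the moderate deviations.

The purpose of this note is to give simpler proofs of the four main theorems of \cite{KPT2}. The statements belong to that paper, and we keep its order and most of its notation. The proofs are compared with earlier ones in Section \ref{subsec:compare}.

We begin with the distributions, which are due to Barthe, Gu\'edon, Mendelson, and Naor \cite{BGMN}. Throughout, $0<p,q<\infty$ are fixed. Let $\|x\|_p=(\sum_{i=1}^n|x_i|^p)^{1/p}$, let $\bU_{n,p}$ be the uniform distribution on $\B_p^n=\{x\in\R^n:\|x\|_p\le1\}$, and let $\bC_{n,p}$ be the cone probability measure on the boundary of $\B_p^n$. With a Borel probability measure $\bW_n$ on $[0,\infty)$ one associates
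\[
\bP_{\bW_n,n,p}(\dint x):=\bW_n(\{0\})\,\bC_{n,p}(\dint x)+h(\|x\|_p)\,\bU_{n,p}(\dint x),
\]
where, for $0\le r<1$,
\begin{equation}\label{eq:h}
h(r):=\frac{(1-r^p)^{-1-n/p}}{p^{n/p}\,\Gamma(1+\frac np)}\int_0^\infty s^{n/p}\exp\Big(-\frac{s\,r^p}{p(1-r^p)}\Big)\,\bW_n(\dint s).
\end{equation}
The choice $\bW_n=\delta_0$ gives the cone measure, and the exponential distribution with mean $p$ gives the uniform distribution. In all theorems below, $Z_n$ has law $\bP_{\bW_n,n,p}$, $W_n$ has law $\bW_n$, and
\[
R_n:=n^{1/p-1/q}\,\|Z_n\|_q .
\]
We also need the constants
\[
M_p(r):=p^{r/p}\,\frac{\Gamma(\frac{r+1}p)}{\Gamma(\frac1p)}\quad(r\ge0),\qquad
\sigma_0^2:=\frac1{q^2}\bigg(\frac{\Gamma(\frac1p)\Gamma(\frac{2q+1}p)}{\Gamma(\frac{q+1}p)^2}-1\bigg),\qquad
\sigma^2:=\sigma_0^2-\frac1p .
\]

\subsection{Central limit theorems}

Limits are taken as $n\to\infty$, and $\mathcal N(0,0)$ means $\delta_0$. In the first theorem $W_n$ is too small to affect the fluctuations.

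\begin{thmalpha}[Central limit theorem]\label{thm:A}
If $W_n/\sqrt n\to0$ in probability, then
\[
\sqrt n\,\Big(\frac{R_n}{M_p(q)^{1/q}}-1\Big)\todistr\mathcal N(0,\sigma^2).
\]
\end{thmalpha}

In the second it may change both the centering and the variance.

\begin{thmalpha}[Generalized central limit theorem]\label{thm:B}
Let $\mu_n\ge0$ satisfy $\mu_n/n\to\mu\in[0,\infty)$, and suppose that $W_n^*:=(W_n-\mu_n)/\sqrt n\todistr\mathcal N(0,\tau^2)$ for some $\tau^2\ge0$. Then
\[
\sqrt n\,\Big(\Big(1+\frac{\mu_n}n\Big)^{1/p}\frac{R_n}{M_p(q)^{1/q}}-1\Big)\todistr\mathcal N(0,\tilde\sigma^2),
\]
where
\[
\tilde\sigma^2=\sigma_0^2+\frac1{p(1+\mu)^2}-\frac2{p(1+\mu)}+\frac{\tau^2}{p^2(1+\mu)^2}.
\]
\end{thmalpha}

\subsection{Moderate deviations principle}

Random vectors $X_n$ in $\R^d$ satisfy a large deviations principle (LDP) with speed $s_n\to\infty$ and good rate function $\rate:\R^d\to[0,\infty]$ if the sets $\{\rate\le c\}$, $c<\infty$, are compact and
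\[
\liminf_{n\to\infty}\frac1{s_n}\log\Pro[X_n\in O]\ge-\inf_O\rate,\qquad
\limsup_{n\to\infty}\frac1{s_n}\log\Pro[X_n\in E]\le-\inf_E\rate
\]
for all open $O$ and all closed $E$. On scales between the central limit theorem and the law of large numbers, an LDP is called a moderate deviations principle (MDP).

\begin{thmalpha}[Moderate deviations principle]\label{thm:C}
Let $q<p$, and let $b_n>0$ satisfy $b_n\to\infty$ and $b_n/\sqrt n\to0$. Suppose that
\begin{equation}\label{eq:assC}
b_n^{-2}\log\Pro\big[W_n>\delta b_n\sqrt n\,\big]\to-\infty\qquad\text{for every }\delta>0.
\end{equation}
Then $\frac{\sqrt n}{b_n}\big(R_n/M_p(q)^{1/q}-1\big)$ satisfies an MDP with speed $b_n^2$ and good rate function $t\mapsto t^2/(2\sigma^2)$.
\end{thmalpha}

\subsection{Large deviations principle}

Here the answer depends on which of $p$ and $q$ is larger. Put
\[
F(x,y,z):=x^{1/q}(y+z)^{-1/p}\qquad\text{for }(x,y,z)\in D:=(0,\infty)^2\times[0,\infty),
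\]
and let $\Lambda^*$ be the Legendre--Fenchel transform of
\[
\Lambda(t_1,t_2):=\log\int_0^\infty e^{t_1x^q+(t_2-1/p)x^p}\,\frac{\dint x}{p^{1/p}\,\Gamma(1+1/p)} .
\]

\begin{thmalpha}[Large deviations principle]\label{thm:D}
\leavevmode
\begin{enumerate}
\item Let $q<p$, and suppose that $W_n/n$ satisfies an LDP with speed $n$ and good rate function $\rate_\bW$. Then $R_n$ satisfies an LDP with speed $n$ and good rate function
\[
\rate_{\mathbf Z,1}(t)=\inf\big\{\Lambda^*(x,y)+\rate_\bW(z):(x,y,z)\in D,\ F(x,y,z)=t\big\}.
\]
\item Let $q>p$, and suppose that
\begin{equation}\label{eq:assD}
n^{-p/q}\log\Pro[W_n>\delta n]\to-\infty\qquad\text{for every }\delta>0.
\end{equation}
Then $R_n$ satisfies an LDP with speed $n^{p/q}$ and good rate function
\[
\rate_{\mathbf Z,2}(t)=\begin{cases}\frac1p\big(t^q-M_p(q)\big)^{p/q}&:t\ge M_p(q)^{1/q}\\+\infty&:\text{otherwise.}\end{cases}
\]
\end{enumerate}
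\end{thmalpha}

\subsection{Comparison with earlier proofs}\label{subsec:compare}

Like \cite{KPT2}, we write $R_n$ as a function of two empirical means and of $W_n$. In that paper the function is expanded with a quadratic remainder, which is estimated separately for each of Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C}. Theorem \ref{thm:C} also passes through a bivariate MDP, the inverse of a covariance matrix, and a constrained minimization. Theorem \ref{thm:D}(2) uses an LDP for stretched exponential sums imported from \cite{KPT1}, together with a further exponential equivalence estimate for a quotient.

Part of this work could be delegated to the delta method, as is done for a related central limit theorem in \cite{AMP}, and to its analogue for moderate deviations, due to Gao and Zhao \cite{GZ}. That route needs two different transfer theorems, and it keeps the multivariate limit theorems and the minimization. Our argument is shorter for three reasons.
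\begin{itemize}
\item[(i)] Convergence in probability is exponential equivalence at speed $1$. Hence one lemma, proved by an inclusion of events, serves for Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C}.
\item[(ii)] That lemma needs only the tightness of each mean, and no joint limit theorem. What remains is a scalar sum, whose variance gives the limit law and the rate function at once.
\item[(iii)] In Theorem \ref{thm:D}(2) we discard the negligible terms \emph{before} forming the quotient, where this is immediate. The two cases then end with the same contraction.
\end{itemize}

The ingredients are classical. Lemma \ref{lem:lin} is the mechanism behind the delta method. Treating weak convergence and large deviations together through powers of probabilities is an idea of O'Brien and Vervaat \cite{OV}. Lemma \ref{lem:stretched} is known \cite{Nagaev,GRR,KPT1}, and we prove it by Nagaev's truncation, which is very brief for our particular distribution; see \cite{BKLP} for a treatment of general stretched exponential tails.

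\subsection{Structure}

Section \ref{sec:prelim} derives the probabilistic representation and states the textbook facts that we use. Section \ref{sec:proofs} contains the linearization lemma, followed by the proofs of the central limit theorems, the MDP, and the LDPs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized Gaussian random variables}

Let $Y,Y_1,Y_2,\ldots$ be independent with density $c_p^{-1}e^{-|y|^p/p}$, where $c_p=2p^{1/p}\Gamma(1+1/p)$, and let them be independent of $W_n$. The following representation is \cite[Theorem 3]{BGMN}. We include its proof for completeness.

\begin{lemma}[Probabilistic representation]\label{lem:rep}
If $Y^{(n)}=(Y_1,\ldots,Y_n)$, then $Y^{(n)}/(\|Y^{(n)}\|_p^p+W_n)^{1/p}$ has law $\bP_{\bW_n,n,p}$.
\end{lemma}

\begin{proof}
In the polar coordinates $y=\rho u$ with $\rho=\|y\|_p$, Lebesgue measure is a multiple of $\dint(\rho^n)\,\bC_{n,p}(\dint u)$. So $Y^{(n)}$ has law
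\[
\frac{e^{-\rho^p/p}}{p^{n/p}\,\Gamma(1+\frac np)}\,\dint(\rho^n)\,\bC_{n,p}(\dint u).
\]
Given $W_n=0$, our vector is $u$, which has law $\bC_{n,p}$. Given $W_n=s>0$, it is $ru$ with $\rho^p=sr^p/(1-r^p)$, so that $\dint(\rho^n)=s^{n/p}(1-r^p)^{-1-n/p}\,\dint(r^n)$. Since $\bU_{n,p}$ equals $\dint(r^n)\,\bC_{n,p}(\dint u)$ on $\{r<1\}$, integration over $s$ gives the density \eqref{eq:h}.
\end{proof}

The theorems concern only the law of each $R_n$. We may therefore assume that
\begin{equation}\label{eq:rep}
R_n=F\Big(A_n,B_n,\frac{W_n}n\Big),\qquad\text{where}\quad A_n:=\frac1n\sum_{i=1}^n|Y_i|^q,\quad B_n:=\frac1n\sum_{i=1}^n|Y_i|^p.
\end{equation}

The substitution $t=|y|^p/p$ gives $\E|Y|^r=M_p(r)$. Since $M_p(r+p)=(r+1)M_p(r)$, we have $M_p(p)=1$ and $\Cov(|Y|^r,|Y|^p)=rM_p(r)$. Write $m:=M_p(q)$ and define the centered variables
\[
\alpha_i:=\frac{|Y_i|^q-m}{qm},\qquad\beta_i:=\frac{|Y_i|^p-1}p .
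\]
Then $\Var\,\alpha_1=\sigma_0^2$ and $\Var\,\beta_1=\Cov(\alpha_1,\beta_1)=1/p$. Thus
\begin{equation}\label{eq:var}
\Var(\alpha_1-\kappa\beta_1)=\sigma_0^2+\frac{\kappa^2-2\kappa}p\qquad\text{for all }\kappa\in\R .
\end{equation}
In particular $\sigma^2=\Var(\alpha_1-\beta_1)$. This is positive for $q\ne p$, because $\alpha_1-\beta_1$ is then unbounded.

\subsection{Moderate and large deviations}

Let $s_n\ge1$. We call a sequence $(X_n)$ of random vectors
\begin{align*}
&\text{\emph{tight at speed} $s_n$}&&\text{if}\quad\lim_{K\to\infty}\limsup_{n\to\infty}\Pro[|X_n|>K]^{1/s_n}=0,\\
&\text{\emph{negligible at speed} $s_n$}&&\text{if}\quad\lim_{n\to\infty}\Pro[|X_n|>\delta]^{1/s_n}=0\quad\text{for every }\delta>0.
\end{align*}
At speed $1$ these notions are ordinary tightness and convergence to $0$ in probability. The set function $\Pro[\,\cdot\,]^{1/s_n}$ is subadditive, so both classes are closed under sums. Negligible sequences are tight. A sequence that satisfies an LDP with speed $s_n$ and a good rate function is tight at speed $s_n$, by the upper bound for the closed sets $\{|x|\ge K\}$.

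Apart from the law of large numbers, the one-dimensional central limit theorem, and Slutsky's theorem, we use the following standard facts. All rate functions in them are good.

\begin{itemize}
\item[(F1)] \emph{Scalar MDP} \cite[Theorem 3.7.1]{DZ}. Let $\xi_i$ be i.i.d.\ centered real random variables with variance $v>0$ and with $\E e^{t\xi_1}<\infty$ for $t$ near $0$. If $b_n\to\infty$ and $b_n/\sqrt n\to0$, then $(b_n\sqrt n)^{-1}\sum_{i=1}^n\xi_i$ satisfies an LDP with speed $b_n^2$ and rate function $t^2/(2v)$. (This is the G\"artner--Ellis theorem, since $nb_n^{-2}\log\E e^{tb_n\xi_1/\sqrt n}\to vt^2/2$.)
\item[(F2)] \emph{Cram\'er's theorem} \cite[Corollary 6.1.6]{DZ}. If the log-moment generating function of i.i.d.\ random vectors in $\R^d$ is finite near $0$, then their empirical means satisfy an LDP with speed $n$. The rate function is the Legendre--Fenchel transform of that function.
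\item[(F3)] \emph{Independent pairs} \cite[Exercise 4.2.7]{DZ}, \cite[Proposition 2.4]{APT}. If $X_n$ and $X_n'$ are independent and satisfy LDPs with the same speed and with rate functions $\rate$ and $\rate'$, then $(X_n,X_n')$ satisfies an LDP with that speed and rate function $\rate(x)+\rate'(x')$.
\item[(F4)] \emph{Exponential equivalence} \cite[Theorem 4.2.13]{DZ}. An LDP with speed $s_n$ is preserved when a sequence that is negligible at speed $s_n$ is added.
\item[(F5)] \emph{Contraction} \cite[Lemma 4.1.5(b) and Theorem 4.2.1]{DZ}. Let $X_n$ satisfy an LDP on $\R^d$ with rate function $\rate$. Let $H$ be a Borel set that contains $\{\rate<\infty\}$ and almost surely contains each $X_n$, and let $f:H\to\R^k$ be continuous. Then $f(X_n)$ satisfies an LDP with the same speed and rate function $t\mapsto\inf\{\rate(x):x\in H,\ f(x)=t\}$, where $\inf\varnothing=+\infty$.
\end{itemize}

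\section{Proof of the main results}\label{sec:proofs}

\subsection{A linearization of the $q$-norm}

Put
\[
S_n:=\frac1{\sqrt n}\sum_{i=1}^n\alpha_i,\qquad T_n:=\frac1{\sqrt n}\sum_{i=1}^n\beta_i,\qquad G(u,v):=\frac{(1+qu)^{1/q}}{(1+pv)^{1/p}}\quad\Big(u>-\frac1q,\ v>-\frac1p\Big).
\]
Then $A_n=m(1+qS_n/\sqrt n)$ and $B_n=1+pT_n/\sqrt n$. For any $\mu_n\ge0$, with $\kappa_n:=(1+\mu_n/n)^{-1}$ and $W_n^*=(W_n-\mu_n)/\sqrt n$, we can therefore rewrite \eqref{eq:rep} as
\begin{equation}\label{eq:G}
\Big(1+\frac{\mu_n}n\Big)^{1/p}\frac{R_n}{m^{1/q}}=G\Big(\frac{S_n}{\sqrt n},\ \frac{\kappa_n(T_n+W_n^*/p)}{\sqrt n}\Big).
\end{equation}

\begin{lemma}[Linearization]\label{lem:lin}
Let $s_n\ge1$ and $0<\varepsilon_n\to0$. Let $U_n$ and $V_n$ be tight at speed $s_n$, with $(\varepsilon_nU_n,\varepsilon_nV_n)$ almost surely in the domain of $G$. Then
\[
\Delta_n:=\frac{G(\varepsilon_nU_n,\varepsilon_nV_n)-1}{\varepsilon_n}-(U_n-V_n)
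\]
is negligible at speed $s_n$.
\end{lemma}

\begin{proof}
Fix $\delta,K>0$. Since $G(u,v)=1+u-v+o(|u|+|v|)$ at the origin, for all large $n$ the inequalities $|U_n|,|V_n|\le K$ force $|\Delta_n|\le\delta$. For these $n$,
\[
\Pro[|\Delta_n|>\delta]^{1/s_n}\le\Pro[|U_n|>K]^{1/s_n}+\Pro[|V_n|>K]^{1/s_n}.
\]
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Proof of the central limit theorems (Theorems \ref{thm:A} and \ref{thm:B})}

Theorem \ref{thm:A} is the case $\mu_n=\tau=0$ of Theorem \ref{thm:B}. For the latter, take
\[
s_n=1,\qquad\varepsilon_n=1/\sqrt n,\qquad U_n=S_n,\qquad V_n=\kappa_n(T_n+W_n^*/p).
\]
These sequences are tight, because $S_n$, $T_n$, and $W_n^*$ each converge in distribution and $\kappa_n\to\kappa:=1/(1+\mu)$. By \eqref{eq:G} and Lemma \ref{lem:lin}, the random variable in Theorem \ref{thm:B} equals
\[
\frac1{\sqrt n}\sum_{i=1}^n(\alpha_i-\kappa\beta_i)-\frac\kappa p\,W_n^*
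\]
plus the term $\Delta_n+(\kappa-\kappa_n)(T_n+W_n^*/p)$, which tends to $0$ in probability. The two displayed terms are independent, and each has a centered Gaussian limit. By \eqref{eq:var}, the limiting variances add up to $\sigma_0^2+(\kappa^2-2\kappa)/p+\kappa^2\tau^2/p^2=\tilde\sigma^2$. Slutsky's theorem gives the result.\qed

\subsection{Proof of the moderate deviations principle (Theorem \ref{thm:C})}

We may assume that $b_n\ge1$. Take
\[
s_n=b_n^2,\qquad\varepsilon_n=\frac{b_n}{\sqrt n},\qquad U_n=\frac{S_n}{b_n},\qquad V_n=\frac{T_n}{b_n}+\frac{W_n}{p\,b_n\sqrt n}.
\]
Since $q<p$, fact (F1) applies to each of the sequences $(\alpha_i)$, $(\beta_i)$, and $(\alpha_i-\beta_i)$. In particular, $S_n/b_n$ and $T_n/b_n$ are tight at speed $b_n^2$. Assumption \eqref{eq:assC} says that $W_n/(b_n\sqrt n)$ is negligible at this speed. Hence \eqref{eq:G} with $\mu_n=0$ and Lemma \ref{lem:lin} show that
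\[
\frac{\sqrt n}{b_n}\Big(\frac{R_n}{m^{1/q}}-1\Big)=\frac1{b_n\sqrt n}\sum_{i=1}^n(\alpha_i-\beta_i)+\Big(\Delta_n-\frac{W_n}{p\,b_n\sqrt n}\Big),
\]
where the last bracket is negligible at speed $b_n^2$. As $\Var(\alpha_1-\beta_1)=\sigma^2$, the theorem follows from (F1) and (F4).\qed

\subsection{Proof of the large deviations principles (Theorem \ref{thm:D})}

The vector $X_n:=(A_n,B_n,W_n/n)$ lies in $D$ almost surely, $F$ is continuous on $D$, and $R_n=F(X_n)$. By (F5), it suffices in each case to find an LDP for $X_n$ whose good rate function is infinite outside $D$.

\subsubsection{The case $q<p$}

The function $\Lambda(t_1,t_2)=\log\E e^{t_1|Y|^q+t_2|Y|^p}$ is finite near the origin. By (F2) and (F3), $X_n$ satisfies an LDP with speed $n$ and good rate function $\Lambda^*(x,y)+\rate_\bW(z)$. If $x\le0$, then $\Lambda^*(x,y)\ge-\log\E e^{-t|Y|^q}$ for all $t>0$, and letting $t\to\infty$ gives $\Lambda^*(x,y)=\infty$. The same argument applies if $y\le0$. Finally, $\rate_\bW=\infty$ on $(-\infty,0)$, by the lower bound for this open set. So the rate function is infinite outside $D$, and (F5) yields $\rate_{\mathbf Z,1}$.\qed

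\subsubsection{The case $q>p$}

Put $\gamma:=p/q\in(0,1)$. Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ with $\E\xi\le0$. Markov's inequality and the bound $e^u\le1+u+u^2e^{u_+}$, where $u_+=\max(u,0)$, give
\begin{equation}\label{eq:chernoff}
\Pro\Big[\sum_{i=1}^n\xi_i\ge nx\Big]\le\exp\Big(-n\lambda x+n\lambda^2\,\E\big[\xi^2e^{\lambda\xi_+}\big]\Big)\qquad(x,\lambda>0).
\end{equation}
For $\xi=m-|Y|^q$ and for $\xi=\pm(|Y|^p-1)$, the expectation stays bounded as $\lambda\downarrow0$. Choosing a small fixed $\lambda$, we find for every $\delta>0$ a constant $c>0$ such that
\begin{equation}\label{eq:light}
\Pro[A_n\le m-\delta]+\Pro[|B_n-1|\ge\delta]\le3e^{-cn}.
\end{equation}

\begin{lemma}[Stretched exponential sums]\label{lem:stretched}
The sequence $A_n$ satisfies an LDP with speed $n^\gamma$ and good rate function $J$, where $J(a)=(a-m)^\gamma/p$ for $a\ge m$ and $J(a)=+\infty$ for $a<m$.
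\end{lemma}

\begin{proof}
\emph{Upper bound.} Fix $x>0$ and $0<\theta<1/p$. We apply \eqref{eq:chernoff} with
\[
\xi=|Y|^q\,\mathbf 1_{\{|Y|^q\le nx\}}-m,\qquad\lambda=\theta\,(nx)^{\gamma-1}.
\]
If $|Y|^q\le nx$, then $\lambda|Y|^q=\theta|Y|^p\,(|Y|^q/(nx))^{1-\gamma}\le\theta|Y|^p$. Thus $\lambda\xi_+\le\theta|Y|^p$ always holds, and the expectation in \eqref{eq:chernoff} is at most $C:=\E[(1+m+|Y|^q)^2e^{\theta|Y|^p}]<\infty$. Markov's inequality also gives $\Pro[|Y|^q>nx]\le Ce^{-\theta(nx)^\gamma}$. According to whether or not some $|Y_i|^q$ exceeds $nx$, we obtain
\[
\Pro[A_n\ge m+x]\le\big(Cn+e^{Cn\lambda^2}\big)\,e^{-\theta(nx)^\gamma}.
\]
Here $n\lambda^2=O(n^{2\gamma-1})=o(n^\gamma)$. Letting $n\to\infty$ and then $\theta\uparrow1/p$ yields
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}n^{-\gamma}\log\Pro[A_n\ge m+x]\le-x^\gamma/p .
\end{equation}
Now let $E$ be closed. If $m\in E$, there is nothing to prove. Otherwise put $a:=\inf(E\cap[m,\infty))\in(m,\infty]$. For some $\delta>0$ and every $x\in(0,a-m)$, we have $E\subset(-\infty,m-\delta]\cup[m+x,\infty)$. Apply \eqref{eq:light} and \eqref{eq:tail}, and let $x\uparrow a-m$. The resulting bound is $-(a-m)^\gamma/p=-\inf_EJ$.

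\emph{Lower bound.} Let $O$ be open and contain $m+x$, where $x\ge0$. For all small $\delta>0$, the two independent events
\[
(nx)^{1/q}\le Y_1\le(n(x+\delta))^{1/q}\qquad\text{and}\qquad\Big|\frac1n\sum_{i=2}^n|Y_i|^q-m\Big|<\delta
\]
together imply $A_n\in O$. The probability of the second tends to $1$. The interval in the first eventually has length at least $1$, and on it the density of $Y_1$ is at least $c_p^{-1}e^{-(n(x+\delta))^\gamma/p}$. Hence
\[
\liminf_{n\to\infty}n^{-\gamma}\log\Pro[A_n\in O]\ge-(x+\delta)^\gamma/p,
\]
and we let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}, part (2)]
By \eqref{eq:light} and \eqref{eq:assD}, the difference $X_n-(A_n,1,0)=(0,B_n-1,W_n/n)$ is negligible at speed $n^\gamma$. By Lemma \ref{lem:stretched} and (F4), $X_n$ therefore satisfies an LDP with speed $n^\gamma$, whose good rate function equals $J(x)$ at $(x,1,0)$ and is infinite elsewhere. It is finite only on $[m,\infty)\times\{(1,0)\}\subset D$. Since $F(x,1,0)=x^{1/q}$, fact (F5) yields $\rate_{\mathbf Z,2}$.
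\end{proof}

\end{document}
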